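\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the cube-root bound for online carpooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edges on $n$ vertices are revealed one by one, and each must be given a direction before the next is seen. Lei recently proved that, against an oblivious adversary, a randomized algorithm can with high probability keep the indegree and outdegree of every vertex within $O((\log T)^{1/3})$ of each other for $T$ steps. We give a short proof of this theorem, with better constants. The algorithm is of the same kind as Lei's, but its analysis needs no witness tree. The cubic tail comes from a one-step induction on time, and the Gaussian inequality behind the algorithm comes from a single pointwise estimate.
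\end{abstract}
\maketitle

\section{Introduction}

\subsection{Online carpooling}

Fix $n\ge2$, and let $\one_1,\dots,\one_n$ be the standard basis of $\R^n$. An \emph{edge} is a vector $\one_u-\one_v$, whose \emph{endpoints} $u$ and $v$ are distinct elements of $[n]=\{1,\dots,n\}$. At each time $t\ge1$ an edge $e_t$ is revealed, and an online algorithm orients it by committing to a sign $\varepsilon_t\in\{-1,+1\}$. Put
\[
d_t=\sum_{s=1}^t\varepsilon_se_s,\qquad M_T=\max_{0\le t\le T}\|d_t\|_\infty .
\]
The coordinate $d_t(i)$ is the \emph{discrepancy} of the vertex $i$, its indegree minus its outdegree. At each step one endpoint, the \emph{receiver}, gains a unit of discrepancy, and the other, the \emph{sender}, loses one. The task of keeping $M_T$ small comes from the question of Fagin and Williams~\cite{FW83} on sharing the driving in a carpool fairly.

Our adversary is \emph{oblivious}: the edges form a fixed sequence, and the only randomness is that of the algorithm.

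\subsection{Earlier work and main result}

For deterministic algorithms the optimal order of $M_T$ is $\min\{T^{1/3},n\}$. The lower bound is due to Ajtai, Aspnes, Naor, Rabani, Schulman and Waarts~\cite{AAN98}, and the upper bound to Bansal, Prabhu, Singla and Sundaram~\cite{BPSS26}.

Randomized algorithms do far better. For arbitrary vectors of bounded length, the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21} has logarithmic discrepancy. Kulkarni, Reis and Rothvoss~\cite{KRR24} obtained the optimal general bound $O(\sqrt{\log T})$, and Aden-Ali~\cite{AA26} attained it in linear time. For edges, the worst case lower bound that follows from~\cite{AAN98} has order $(\log T)^{1/3}$, and~\cite[Conjecture~2]{KRR24} predicted that this order can be achieved. Lei~\cite{Lei26} proved the conjecture. We reprove Lei's theorem in the following form.

\begin{theorem}\label{thm:main}
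For each $n\ge2$, one randomized online algorithm, which is not told $T$, satisfies
\begin{equation}\label{eq:main}
\Pr(M_T\ge D)\le T\exp\left[-\left(\frac D{20}\right)^3\right]
\end{equation}
for all $T\ge1$, all fixed sequences of $T$ edges on $[n]$ and all real $D\ge180$. In particular, if $c\ge0$, then with probability at least $1-e^{-c}$,
\begin{equation}\label{eq:whp}
M_T<\max\bigl\{180,\ 20(c+\log T)^{1/3}\bigr\}.
\end{equation}
\end{theorem}

This implies~\cite[Theorem~1.2]{Lei26}, whose bounds have $12T$, $40$ and $300$ in place of $T$, $20$ and $180$. As in~\cite{Lei26}, nothing is claimed about running time.

\subsection{Ideas of the proof}

We keep Lei's plan, which is to find an algorithm with two properties on every fixed input:
\begin{enumerate}[label=(P\arabic*),leftmargin=3.2em]
\item if $u$ receives from $v$ at step $t$, then $d_t(u)-d_t(v)\le16$;
\item $\E\exp\langle\theta,d_t\rangle\le\exp(12\|\theta\|^2)$ for all $t\ge0$ and $\theta\in\R^n$.
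\end{enumerate}
Three further ideas are taken from~\cite{Lei26}. The first is to keep $d_t$ below a Gaussian vector in convex order while forbidding the moves that violate (P1); for convex order in offline balancing see Ercan~\cite{Erc26}. The second is the transform $\Psi$ of Section~\ref{sec:line}, a version for functions of Banaszczyk's transform of convex sets~\cite{Ban98}. The third is to measure the discrepancy of a set against a quadratic threshold, and to add or delete an endpoint of the latest edge. This last device goes back to~\cite[Section~3]{BPSS26}. Everything we need about them is proved below. The argument becomes simpler in two places.

The main one is the passage from (P1) and (P2) to the tail bound. Lei traces a run backwards from a vertex of discrepancy $D$, collects all possible histories in a ternary tree, cuts the tree off after order $D^2$ branchings, and takes a union bound over its $\exp(O(D^2))$ leaves. We prove instead one inequality that reproduces itself from each time to the next: for a suitable $K$ of order $D$, a fixed set of at most $K$ vertices exceeds its threshold by $j>0$ with probability at most $3^{-j}\exp(-K^3)$. A step backwards produces three cases but raises $j$ by one, so the factor $3^{-j}$ pays for them at once. There is no tree to build, truncate or count.

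The other is the inequality $\E\Psi_g(Z)\le\E g(Z)$, for convex $g$ and Gaussian $Z$, on which the existence of the algorithm rests. In~\cite[Lemma~5.2]{Lei26} it is proved by analyzing $\Psi_g$ piece by piece in two regimes, with different estimates in each. We observe that, after a reflection, an estimate modeled on the second regime covers both. Gain and loss are then multiples of a single slope of $g$, and only a numerical comparison remains. Passing from one convex function to all of them is an application of the classical minimax theorem, the only substantial result that we quote.

\section{Preliminaries}

For $x\in\R^n$ and $S\subseteq[n]$, let $x(S)=\sum_{i\in S}x(i)$ and $\one_S=\sum_{i\in S}\one_i$. An edge \emph{crosses} $S$ when it has one endpoint inside $S$ and one outside. If $e_t$ does not cross $S$, then $d_t(S)=d_{t-1}(S)$.

Throughout, $\|\cdot\|$ is the Euclidean norm and $G\sim N(0,24I_n)$. For a random vector $X$ with finitely many values, $X\cx G$ means that $\E f(X)\le\E f(G)$ for every convex $f\colon\R^n\to[0,\infty)$.

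We use the following special case of the minimax theorem.

\begin{theorem}[Fan~\cite{Fan53}]\label{thm:minimax}
Let $\mathcal B\subset\R^N$ be nonempty, compact and convex, and let $\mathcal C$ be a nonempty convex subset of a real vector space. If $\Phi\colon\mathcal B\times\mathcal C\to\R$ is affine in each variable and continuous in the first, then
\[
\min_{p\in\mathcal B}\,\sup_{f\in\mathcal C}\Phi(p,f)=\sup_{f\in\mathcal C}\,\min_{p\in\mathcal B}\Phi(p,f).
\]
\end{theorem}

\section{The algorithm}

Given an edge $e$, call a sign $\varepsilon$ \emph{allowed} at $x\in\R^n$ if $\varepsilon\langle x,e\rangle\le14$. At least one sign is allowed at every point. A \emph{selection} for a random vector $X$ assigns to each value $x$ of $X$ a probability distribution on the signs allowed at $x$.

\begin{lemma}[Selection]\label{lem:selection}
Let $e$ be an edge and let $X\cx G$ take finitely many values. There is a selection such that, if $\varepsilon$ is drawn from the distribution assigned to $X$, then $X+\varepsilon e\cx G$.
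\end{lemma}

This is the existence statement of~\cite[Theorem~3.3]{Lei26} with smaller constants. We prove it in Section~\ref{sec:selection}.

The algorithm is defined by recursion on the length of the input. Jensen's inequality gives $d_0=0\cx G$. Suppose that the algorithm has been defined on $e_1,\dots,e_{t-1}$ and that $d_{t-1}\cx G$. The law of $d_{t-1}$ is determined by these edges. For each possible next edge $e_t$, fix a selection given by Lemma~\ref{lem:selection} for this law. When $e_t$ arrives, draw $\varepsilon_t$ from the distribution assigned to $d_{t-1}$, using fresh randomness. Then $d_t\cx G$. The rule refers neither to later edges nor to $T$.

\begin{proposition}\label{prop:alg}
On every fixed input, the algorithm satisfies \textup{(P1)} and \textup{(P2)}.
\end{proposition}

\begin{proof}
If $u$ receives from $v$, then $d_t(u)-d_t(v)=\langle d_t,\varepsilon_te_t\rangle=\varepsilon_t\langle d_{t-1},e_t\rangle+2\le16$. Since $d_t\cx G$, we also have $\E\exp\langle\theta,d_t\rangle\le\E\exp\langle\theta,G\rangle=\exp(12\|\theta\|^2)$.
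\end{proof}

\section{The tail bound by induction}

Fix the input and an integer $K\ge3$. Define the \emph{threshold} $A$ and the \emph{excess} $\Lambda_t$ by
\[
A(k)=9k(2K-k),\qquad \Lambda_t(S)=d_t(S)-A(|S|).
\]
Note that $A(k+1)+A(k-1)=2A(k)-18$.

\begin{lemma}\label{lem:tail}
Assume \textup{(P1)} and \textup{(P2)}. For all $t\ge0$, all $S\subseteq[n]$ with $|S|\le K$ and all $j>0$,
\[
\Pr\bigl(\Lambda_t(S)\ge j\bigr)\le3^{-j}\exp(-K^3).
\]
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=0$ or $S=\emptyset$, then $\Lambda_t(S)\le0$ and the probability is zero. If $|S|=K$, then Markov's inequality and (P2) with $\theta=\frac K2\one_S$ give
\[
\Pr\bigl(d_t(S)\ge9K^2+j\bigr)\le\exp\Bigl(3K^3-\frac K2(9K^2+j)\Bigr)\le3^{-j}\exp(-K^3),
\]
because $K/2>\log3$.

Now let $t\ge1$ and $0<|S|<K$. If $e_t$ does not cross $S$, then $\Lambda_t(S)=\Lambda_{t-1}(S)$ and the induction hypothesis applies. Otherwise let $u\in S$ and $v\notin S$ be its endpoints, and put $S^+=S\cup\{v\}$ and $S^-=S\setminus\{u\}$. If $u$ is the sender, then $\Lambda_{t-1}(S)=\Lambda_t(S)+1$. If $u$ is the receiver, then, since $e_t$ crosses neither $S^+$ nor $S^-$,
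\[
\Lambda_{t-1}(S^+)+\Lambda_{t-1}(S^-)=2\Lambda_t(S)+18-\bigl(d_t(u)-d_t(v)\bigr)\ge2\bigl(\Lambda_t(S)+1\bigr)
\]
by (P1). So $\Lambda_t(S)\ge j$ forces one of $S$, $S^+$, $S^-$ to have excess at least $j+1$ at time $t-1$. These three sets have size at most $K$, and they are not random, because the input is fixed. By the induction hypothesis,
\[
\Pr\bigl(\Lambda_t(S)\ge j\bigr)\le3\cdot3^{-(j+1)}\exp(-K^3)=3^{-j}\exp(-K^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=\lfloor D/18\rfloor$. As $D\ge180$, we have $K\ge D/18-1\ge D/20$. Since $A(1)=18K-9$, the event $d_t(i)\ge D$ implies $\Lambda_t(\{i\})\ge9$. Properties (P1) and (P2) hold by Proposition~\ref{prop:alg}, and they survive the reversal of all signs, which negates $d_t$ and exchanges receivers with senders. Lemma~\ref{lem:tail}, applied to $(d_t)$ and to $(-d_t)$, gives
\[
\Pr\bigl(|d_t(i)|\ge D\bigr)\le2\cdot3^{-9}\exp\bigl[-(D/20)^3\bigr]
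\]
for every $t$ and $i$. A discrepancy changes only when its vertex is an endpoint. Hence $M_T\ge D$ implies $|d_t(i)|\ge D$ for some $1\le t\le T$ and some endpoint $i$ of $e_t$. Summing over these $2T$ pairs proves~\eqref{eq:main}. For~\eqref{eq:whp}, take $D$ equal to its right side.
\end{proof}

\section{An inequality on the line}\label{sec:line}

For a convex function $g\colon\R\to[0,\infty)$, let
\begin{equation}\label{eq:Psi}
\Psi_g(z)=\min_{|r|\le1,\ |\xi|\le7}\ \max\{g(z+r),\,g(\xi-1),\,g(\xi+1)\}.
\end{equation}

\begin{lemma}\label{lem:line}
If $Z\sim N(0,12)$, then $\E\Psi_g(Z)\le\E g(Z)$.
\end{lemma}

\begin{proof}
Reflecting $g$ about the origin reflects $\Psi_g$, so we may assume $g(1)\le g(-1)$. Let $a$ be the largest point of $[-1,6]$ with $g(a+2)\le g(a)$. By convexity, $g$ is nonincreasing on $(-\infty,a]$. Put $\beta=g(a-1)-g(a)\ge0$ and $h(z)=(g(a)-g(z))_+$. Comparing slopes with the slope on $[a-1,a]$, we find
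\[
g(a)\le g(z+1)\le g(z)-\beta\quad(z\le a-1),\qquad h(z)\le\beta(z-a)_+\quad(z\in\R).
\]
In~\eqref{eq:Psi} choose $\xi=a+1$, and choose $r=1$ if $z\le a-1$ and $r=0$ otherwise. This gives
\[
\Psi_g(z)\le g(z)+h(z)-\beta\,1_{\{z\le a-1\}} ,
\]
so it suffices to check that $\E h(Z)\le\beta\,\Pr(Z\le a-1)$.

If $a=6$, the bound $(z-6)_+\le z^2/24$ yields $\E h(Z)\le\beta/2\le\beta\,\Pr(Z\le5)$. If $a<6$, then $g(a+2)=g(a)$ by maximality and continuity, so $h$ vanishes outside $[a,a+2]$. The density of $Z$ is at most $1/\sqrt{24\pi}<1/8$, and therefore
\[
\E h(Z)\le\frac\beta8\int_0^2s\,ds=\frac\beta4,\qquad
\Pr(Z\le a-1)\ge\Pr(Z\le-2)\ge\frac12-\frac28=\frac14.\qedhere
\]
\end{proof}

\section{Proof of the selection lemma}\label{sec:selection}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
Identify a selection with its list $p$ of probabilities of the sign $+1$. The selections then form a nonempty compact convex set $\mathcal B$. Let $\mathcal C$ be the set of convex $f\colon\R^n\to[0,\infty)$ with $\E f(G)<\infty$; other test functions impose no condition. The quantity
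\[
\Phi(p,f)=\E f(X+\varepsilon e)-\E f(G)
\]
is affine and continuous in $p$ and linear in $f$. By Theorem~\ref{thm:minimax}, it is enough to fix one $f\in\mathcal C$ and find a selection with $\Phi(p,f)\le0$.

Write each $x\in\R^n$ as $x=y+ze$, where $y\perp e$ and $z=\langle x,e\rangle/2$. A sign $\varepsilon$ is allowed at $x$ exactly when $\varepsilon z\le7$. Put $g_y(s)=f(y+se)$ and
\[
F(x)=\Psi_{g_y}(z)=\min_{|r|\le1,\ |\xi|\le7}\max\bigl\{f(x+re),\,f(y+(\xi-1)e),\,f(y+(\xi+1)e)\bigr\}.
\]
The maximum is jointly convex in $(x,r,\xi)$, and minimizing over a fixed convex set of pairs $(r,\xi)$ preserves convexity. So $F$ is convex and nonnegative.

For each value $x$ of $X$, take a minimizing pair $(r,\xi)$ and step towards $\xi$: let $\varepsilon(x)=+1$ if $z\le\xi$, and $\varepsilon(x)=-1$ otherwise. This sign is allowed, since $|\xi|\le7$. The point $z+\varepsilon(x)$ lies between $z+r$ and $\xi+\varepsilon(x)$, so convexity of $g_y$ gives $f(x+\varepsilon(x)e)\le F(x)$. Hence
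\[
\E f\bigl(X+\varepsilon(X)e\bigr)\le\E F(X)\le\E F(G)\le\E f(G).
\]
The second inequality holds because $X\cx G$. For the third, write $G=Y+Ze$ as above. Then $Z\sim N(0,12)$ is independent of $Y$, and Lemma~\ref{lem:line} applies to $g_Y$ conditionally on $Y$.
\end{proof}

\section{AI disclosure}

This note was written by Claude, an AI model. According to the disclosure in~\cite{Lei26}, the approach through (P1) and (P2) and the transform of functions used here were first proposed by GPT 6 Astra.

\end{document}
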